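\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cM}{\mathcal M}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\rad}{\operatorname{rad}}

\title{The isomorphism problem for $\alpha$-continued fraction expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 37A35, 11K50; Secondary 37E05, 28D05}
\keywords{odd continued fractions, natural extensions, rigidity, finitary isomorphisms, matching}

\begin{document}

\begin{abstract}
Hartono, Kraaikamp, Langeveld and Merriman used singularizations and insertions to construct isomorphisms between the natural extensions of $\alpha$-continued fraction maps with odd partial quotients, for $\alpha$ in a certain interval. We determine all isomorphisms of this kind, for all parameters, both for the odd maps and for those of Nakada. Two natural extensions admit an isomorphism with finite expected coding length if and only if the entropy is constant on the whole interval between the two parameters. This happens exactly when the two expansions of every rational number have the same length, and the isomorphism is then unique up to a power of the map. The non-invertible maps, on the other hand, are pairwise non-isomorphic. Both results rest on a rigidity theorem for general piecewise M\"obius maps with a planar natural extension, which shows that such measurable isomorphisms are made up of M\"obius transformations.
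\end{abstract}

\maketitle

\section{Introduction}
\noindent The regular continued fraction expansion of an irrational $x\in(0,1)$,
$$
x=\cfrac{1}{a_1+\cfrac{1}{a_2+\ddots}},
$$
is produced by iterating the Gauss map. Other expansions arise when the remainders are taken in a different interval, or when the partial quotients are restricted. We study two one-parameter families of this type: Nakada's $\alpha$-expansions \cite{N}, and the $\alpha$-expansions with odd partial quotients of Boca and Merriman \cite{BM}. Each parameter gives a measure-preserving interval map $T_\alpha$ and an invertible system, its natural extension. We write $g=(\sqrt5-1)/2$ and $G=1/g$.\medskip

Hartono, Kraaikamp, Langeveld and Merriman \cite{HKLM} proved that the natural extensions of the odd maps are isomorphic for all $\alpha\in[\frac{\sqrt{13}-1}{6},G]$. Their isomorphisms rewrite blocks of partial quotients by singularizations and insertions. Related constructions are found in \cite{K,dJK,CKS}. All of these produce isomorphisms on some range of parameters. They do not tell us which parameters give isomorphic systems; compare the open questions in \cite{KSS}. For Bernoulli natural extensions, Ornstein's theorem \cite{O} gives an abstract isomorphism as soon as the entropies agree. But this isomorphism need not have anything to do with the expansions, and the theorem says nothing about the maps $T_\alpha$ themselves.\medskip

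In this paper we classify the maps, and we classify their natural extensions up to isomorphisms with finite expected coding length. We do so for all parameters in both families.

For the natural extensions, the classes are the maximal intervals, possibly single points, on which the entropy is constant (Theorem~\ref{thm:two}). Within a class there is one isomorphism, up to powers of the map. It replaces blocks of digits by blocks of the same length, as in \cite{HKLM}. So the mechanism of \cite{HKLM} works on every plateau of the entropy, it works nowhere else, and there is no other one.

For the maps $T_\alpha$ the classes are single points (Theorem~\ref{thm:one}). No two of these maps are isomorphic, even when their natural extensions are.\medskip

The main step is Theorem~\ref{thm:rigid}, which needs neither a discrete group nor a Markov partition. It concerns piecewise M\"obius maps with a planar natural extension. It says that an isomorphism between two such maps is piecewise M\"obius, and that the same holds for an isomorphism of the natural extensions with finite expected coding length.

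The closest earlier results that we know of are the following. Shub and Sullivan \cite{SS} proved rigidity of measurable isomorphisms for analytic expanding circle maps with non-constant Jacobian; see also \cite{BH}. Like them we use the Jacobian, an invariant going back to \cite{PW}, and we magnify small intervals. Parry \cite{P}, Krieger \cite{Kr} and Schmidt \cite{S} found obstructions to finite expected coding length for Markov shifts, and from this work we take the observation that such codes respect stable and unstable sets. Our way of recovering a M\"obius map from the measure on geodesics is modelled on Sullivan's cross-ratio argument \cite{Su}.\medskip

In Section~\ref{sec:exp} we build all natural extensions of a family as towers over one base. Section~\ref{sec:rigid} contains the rigidity theorem. In Section~\ref{sec:ent} we use matching to compare the towers, and we prove the two classification theorems.

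\section{Odd and Nakada continued fraction expansions}\label{sec:exp}
We treat both families at once. For the odd expansions put $m=2$ and $\omega=G$, and for Nakada's put $m=1$ and $\omega=1$. Let $0<\alpha\le\omega$ and $I_\alpha=[\alpha-m,\alpha)$. Set $T_\alpha(0)=0$, and for non-zero $x\in[\alpha-m,\alpha]$ set
$$
T_\alpha(x)=\frac{\varepsilon}{x}-d .
$$
Here $\varepsilon=\operatorname{sign}(x)$, and $d\equiv1\pmod m$ is the integer for which $T_\alpha(x)\in I_\alpha$. Since $\alpha\le\omega$ we have $d\ge1$. We call $(\varepsilon,d)$ the \emph{digit} of $x$.

All branches belong to a group $\Gamma$. For $m=1$ it is $\PGL_2(\Z)$. For $m=2$ it is the subgroup of index two whose elements have order $1$ or $3$ modulo $2$. In both cases $\Gamma$ is transitive on $\Q\cup\{\infty\}$, and the stabilizer of $\infty$ consists of the maps $t\mapsto\pm t+jm$, $j\in\Z$.

We fix $\alpha_0>0$ and only consider parameters $\alpha\ge\alpha_0$. Constants may depend on $\alpha_0$. Write
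$$
x_n=T_\alpha^n(x),\qquad P_n=|x_0x_1\cdots x_{n-1}|,\qquad \theta=\max\{g,1/(1+\alpha_0)\}<1 .
$$

\begin{lemma}\label{lem:exp}
We have $P_n\le2\theta^{\lfloor n/2\rfloor}$. If $\alpha<\omega$ and $x_n=\alpha-m$ with $n\ge1$, then $P_n\le\theta$.
\end{lemma}

\begin{proof}
If $|x|\le1/(1+\alpha)$, then $|x|\le\theta$. Otherwise $d=1$, and
$$
|x\,T_\alpha(x)|=\big|1-|x|\big|\le\max\{\tfrac{\alpha}{1+\alpha},|1-\alpha|\}\le\theta .
$$
So the orbit splits into blocks of length one or two, each with product at most $\theta$. This gives the first claim. If $d=1$ and $T_\alpha(x)=\alpha-m$, then $1/|x|=\alpha+1-m$, which forces $x=\alpha=\omega$. Hence for $\alpha<\omega$ the point $\alpha-m$ can only occur at the start of a block.
\end{proof}

Since $|(T_\alpha^n)'|=P_n^{-2}$, the iterates expand exponentially. If $x$ is rational with denominator $q$, then $x_n$ has denominator $P_nq$ as long as $P_n\neq0$, so the orbit reaches $0$. We call a real number \emph{generic} if it is neither rational nor quadratic. A generic number is fixed by no non-trivial element of $\PGL_2(\Z)$, and its orbit is not eventually periodic.

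\subsection{The natural extension}
We view $z=(x,y)$ as the hyperbolic geodesic from $y$ to $x$. M\"obius maps act on both coordinates and preserve
$$
d\mu=\frac{dx\,dy}{(x-y)^2}=dx\,db,\qquad\text{where } b=\frac1{x-y}.
$$
In the coordinate $v=-1/y$ this is the density $(1+xv)^{-2}$ of \cite{BM,HKLM}. The map $\cT_\alpha$ applies to $z$ the branch of $T_\alpha$ at $x$. In the coordinates $(x,b)$, which come from \cite{AN}, it reads
\begin{equation}\label{eq:b}
\cT_\alpha(x,b)=\big(T_\alpha(x),\,|x|-\varepsilon x^2b\big).
\end{equation}
We write $z_n=\cT_\alpha^nz$, with coordinates $x_n,y_n,b_n$.

\begin{lemma}\label{lem:pos}
There is a constant $C\ge1$ such that $0<b_n\le C$ for all $n\ge0$, whenever $x\in[\alpha-m,\alpha]$ is irrational and $0<b\le\frac16$.
\end{lemma}

\begin{proof}
The upper bound follows from \eqref{eq:b} and Lemma~\ref{lem:exp}. Put $y^*(x)=\min\{\lfloor x\rfloor,0\}$, with one exception: if $m=2$ and $\alpha<1$, put $y^*(x)=-\frac12$ for $-\frac12<x<0$. The inequality $y<y^*(x)$ implies $b>0$, and it holds at time $0$. To see that it persists we distinguish four cases.
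\begin{itemize}
\item If $x>0$, then $y_1<-d<x_1$.
\item If $-1<x<0$ and $y<-1$, then $y_1<1-d<x_1$.
\item If $-\frac12<x<0$, $m=2$ and $\alpha<1$, then $d\ge3$ and $y_1<2-d<x_1$.
\item If $x<-1$, then $m=2$, $\alpha<1$, $d=1$ and $y_1<-\frac12<x_1<0$.
\end{itemize}
In the first three cases a non-positive integer separates $y_1$ from $x_1$. So $y_1<y^*(x_1)$ in all cases.
\end{proof}

A \emph{vertex} is a point $w=p/q\in\Q\cup\{\infty\}$, written in lowest terms. For a geodesic $z$ and a vertex $w$ put
$$
\xi=qx-p,\qquad\zeta=qy-p,\qquad\Theta=|b\,\xi\zeta| .
$$
The number $\Theta$ does not change when an element of $\PGL_2(\Z)$ is applied to both $z$ and $w$, and $\Theta=|b|$ for $w=\infty$. From $q=b(\xi-\zeta)$ we get
\begin{equation}\label{eq:q}
\Theta=|\xi|\,|q-b\xi|,\qquad |q|\le|b\xi|+\Theta/|\xi| .
\end{equation}
Along the orbit of $z$ we move $w$ by the same branches. We write $p_k/q_k$ for its image at time $k$, and $\xi_k=q_kx_k-p_k$, so that $|\xi_k|=|\xi|/P_k$. The orbit \emph{reaches} $w$ at time $n$ if $p_n/q_n=\infty$. In that case $P_n=|\xi|$.

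Put $\eta=1/(4C+2)$, and call $w$ \emph{deep} if $\Theta<\eta$. The next lemma is a form of Legendre's theorem; for Nakada's maps compare \cite{Na}.

\begin{lemma}\label{lem:deep}
Let $x$ be irrational and suppose that $0<b_k\le C$ for all $k\ge0$. If $w$ is deep and $|\xi|<1/(2C)$, then the orbit reaches $w$ at some time $n\ge1$, and $|\xi_k|<2\Theta$ for $0\le k<n$.
\end{lemma}

\begin{proof}
Let $n$ be the first time with $|\xi_n|\ge1/(2C)$. For $k<n$ we have $q_k\ne0$, because $|\xi_k|<1$. Also $b_k|\xi_k|<\frac12$, so \eqref{eq:q} gives $1\le|q_k|<2\Theta/|\xi_k|$. For $k=n-1$ we have $|x_k|=|\xi_k/\xi_n|\le2C|\xi_k|$, and therefore
$$
|p_k|\le|q_kx_k|+|\xi_k|<(4C+2)\Theta<1 .
$$
So the image of $w$ is $0$ at time $n-1$, and $\infty$ at time $n$.
\end{proof}

A vertex is deep when the geodesic enters the corresponding translate of the horoball $\{\operatorname{Im}>1/(2\eta)\}$. These horoballs are disjoint, and they are entered in order of increasing $|\zeta/\xi|$. A geodesic with a marked deep vertex can be moved by $\Gamma$ so that the vertex is $\infty$ and $y<x$. The result is unique up to translation by $m\Z$. Such pairs are thus parametrized, modulo $\Gamma$, by
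$$
B=\{(x,b):x\in\R/m\Z,\ 0<b<\eta\}.
$$
The geodesic flow of the lattice $\Gamma$ is ergodic. Hence the deep vertices of almost every geodesic form a two-sided infinite sequence, and passing to the next one is an ergodic automorphism $R$ of $(B,\mu)$. Neither $B$ nor $R$ depends on $\alpha$. When we work with $\cT_\alpha$, we represent points of $B$ with $x\in I_\alpha$.

For Nakada's maps the natural extensions were constructed in \cite{KSS} and related to the geodesic flow in \cite{AS}. The following version is the one we need.

\begin{proposition}\label{prop:ext}
Let $\Omega_\alpha=\bigcup_{k\ge0}\cT_\alpha^kB$. Then $0<\mu(\Omega_\alpha)<\infty$, and $\cT_\alpha$ is an ergodic automorphism of $(\Omega_\alpha,\mu)$ with first return map $R$ on $B$. Almost every $\Gamma$-orbit of geodesics meets $\Omega_\alpha$ in exactly one $\cT_\alpha$-orbit.

This system is the natural extension of $T_\alpha$ for its unique absolutely continuous invariant probability measure $\nu_\alpha$, whose density $\rho$ is bounded away from $0$ and $\infty$. If $h(\alpha)$ is the entropy and $n_\alpha$ the return time to $B$, then
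\begin{equation}\label{eq:abr}
h(\alpha)\int_Bn_\alpha\,d\mu\quad\text{is positive, finite and independent of }\alpha .
\end{equation}
Finally, let $H_n$ be the composition of inverse branches that takes $z$ to $z_{-n}$. Then:
\begin{enumerate}
\item[(P1)] for almost every $z$, we have $H_n^{-1}(\infty)\to y$;
\item[(P2)] for almost every $z$, there is an open interval $U\ni x$ such that, for almost every $t\in U$, the point $(t,y)$ lies in $\Omega_\alpha$ and has the same digits as $z$ at all negative times;
\item[(P3)] $\rho$ has a version that is differentiable almost everywhere.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $z\in B$ with $x$ generic, and let $w$ be a deep vertex later than $\infty$. Then $|\xi|<|\zeta|$, so $1\le|q|\le2b|\zeta|$ and $|\xi|\le2\Theta<1/(2C)$. By Lemmas~\ref{lem:pos} and~\ref{lem:deep}, the orbit of $z$ passes through $Rz,R^2z,\dots$. As $x$ is not eventually periodic, it meets these points in this order and meets no other points of $B$. So the forward orbits of the points $R^jz$, $j\in\Z$, fit together into one two-sided orbit of distinct points, and this orbit is $\Gamma z\cap\Omega_\alpha$. Thus $\Omega_\alpha$ is the tower over $R$ with height $n_\alpha$.

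We have $B\subset\Omega_\alpha\subset\{0<b\le C\}$, which gives the bounds on $\mu(\Omega_\alpha)$ and on the density of the normalized marginal $\nu_\alpha$. This measure is ergodic and equivalent to Lebesgue measure, whence its uniqueness. Starting at time $-n$ with $b=0$ instead of $b_{-n}$ changes the value at time $0$ by at most $C(x_{-n}\cdots x_{-1})^2$. This proves (P1). So the digits determine $z$, and we have the natural extension. Rokhlin's formula gives $0<h(\alpha)<\infty$, and Abramov's formula gives \eqref{eq:abr}.

By the Borel--Cantelli lemma, almost every $z$ has a $\delta>0$ such that $x_{-n}$ is at distance at least $\delta(n+1)^{-2}$ from $\partial I_\alpha$ for all $n\ge0$. Inverse branches contract exponentially. So for $t$ in some interval $U\ni x$, all $H_nt$ stay inside $I_\alpha$ and have the same digits as $x_{-n}$. Start an orbit at time $-N$ from $x=H_Nt$ and $b=\eta/2$, and let $N\to\infty$. By (P1) the limit is the orbit $(H_nt,H_ny)$, and by Lemma~\ref{lem:pos} it stays in $\{0<b\le C\}$; here $b\ne0$ because $y$ is irrational. By Lemma~\ref{lem:deep} this two-sided orbit reaches every deep vertex of $(t,y)$. For almost every $(t,y)$ it therefore lies in $\Omega_\alpha$, which is (P2).

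For (P3) we use Rychlik's theorem \cite{Ry}. It concerns a piecewise monotone map $S$ with countably many branches such that $1/|S'|$, set equal to $0$ at the partition points, has bounded variation and supremum less than $1$. It states that the invariant densities of $S$ have bounded variation. It applies to a high iterate of $T_\alpha$, by Lemma~\ref{lem:exp} and because the suprema of $x^2$ over the branches are summable.
\end{proof}

\subsection{Singularizations and insertions}
An \emph{isomorphism} is a bijection modulo null sets that preserves the normalized measures and intertwines the maps. For an isomorphism $\Phi$ of natural extensions we consider three properties.
\begin{itemize}
\item $\Phi$ has \emph{finite expected coding length} if $\rad(z)$ is integrable. Here $\rad(z)$ is the least $n$ such that the digits of $z$ at times $-n,\dots,n$ almost surely determine the digit of $\Phi z$ at time $0$.
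\item $\Phi$ \emph{respects stable and unstable sets} if the following holds on a set of full measure. Whenever the digits of $z$ and $z'$ agree at all large positive times, so do those of $\Phi z$ and $\Phi z'$, and likewise for large negative times.
\item $\Phi$ is \emph{piecewise M\"obius} if $\Phi z=L(z)z$ almost everywhere, for a measurable function $L$ with countably many values in $\PGL_2(\R)$.
\end{itemize}
A singularization or an insertion rewrites a block of digits without changing the number that is represented, and it moves the points of the orbit by M\"obius maps. So the isomorphisms in \cite{HKLM} are piecewise M\"obius. Their general form is as follows. If $n_\alpha=n_\beta$ almost everywhere on $B$, define
$$
\Phi_{\alpha,\beta}(\cT_\alpha^kz)=\cT_\beta^kz\qquad\text{for }z\in B,\ 0\le k<n_\alpha(z).
$$
This is a piecewise M\"obius isomorphism from $\Omega_\alpha$ to $\Omega_\beta$. It replaces the $\alpha$-digits between two deep vertices by equally many $\beta$-digits.

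\begin{lemma}\label{lem:code}
If $n_\alpha=n_\beta$ almost everywhere, then $\Phi=\Phi_{\alpha,\beta}$ has finite expected coding length.
\end{lemma}

\begin{proof}
Put $B'=\{0<b<\eta/2\}$. For $z\in\Omega_\alpha$, let $p/q$ be the first regular convergent of $x$ that is followed by a partial quotient at least $K$. If $K$ is large, then $|\xi|<1/(2C)$ and $\Theta\le q|\xi|+C\xi^2<\eta/2$. By Lemmas~\ref{lem:deep} and~\ref{lem:exp}, the orbit visits $B'$ within $O(1+\log(1/|\xi|))$ steps. The variable $\log(1/|\xi|)$ has an exponential tail for Lebesgue measure. So the probability of avoiding $B'$ at $j$ given consecutive times is $O(e^{-cj})$ for some $c>0$.

Let $n$ be large and $j=\lfloor\sqrt n\rfloor$. Outside a set of measure $O(n^{-3})$, two things hold. First, $z_{-i}\in B'$ for some $0\le i\le j$. Second, the first coordinates of the orbit of $\Phi z$ at times $-j,\dots,1$ have distance at least $n^{-4}$ from $0$ and from $\partial I_\beta$.

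Suppose that $z'$ has the same digits as such a $z$ at times $-n,\dots,n$. By \eqref{eq:b} and Lemma~\ref{lem:exp}, the points $z_{-i}$ and $z'_{-i}$ are exponentially close in $n$. Hence $z'_{-i}\in B$, and $\Phi$ acts on both points by the same translation. The next $i+1$ steps of $T_\beta$ magnify their distance by at most $e^{O(\sqrt n\log n)}$. So $\Phi z$ and $\Phi z'$ have the same digit at time $0$. We conclude that $\mu(\rad>n)=O(n^{-3})$.
\end{proof}

\section{Rigidity}\label{sec:rigid}
In this section the maps are more general. Let $I$ be a bounded interval. Suppose that $T:I\to I$ is a M\"obius map on each of countably many disjoint open intervals of full total measure, and that $|(T^n)'|\ge c\lambda^n$ with $c>0$ and $\lambda>1$. The digit of $x$ is the interval that contains it, and $\cT$ applies the branch at $x$ to $(x,y)$.

We call $(T,\Omega)$ a \emph{M\"obius system} if $\Omega\subset I\times\R$ has $0<\mu(\Omega)<\infty$, if $\cT$ is an ergodic automorphism of $(\Omega,\mu)$, and if (P1)--(P3) hold. Here $\rho$ is the density of the normalized marginal $\nu$. The digits at non-negative times determine $x$, and those at negative times determine $y$. So $\Omega$ is the natural extension of $(T,\nu)$. By Proposition~\ref{prop:ext}, every $(T_\alpha,\Omega_\alpha)$ is a M\"obius system.

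\begin{theorem}\label{thm:rigid}
Let $(T,\Omega)$ and $(\tilde T,\tilde\Omega)$ be M\"obius systems.
\begin{enumerate}
\item[(i)] An isomorphism $\Phi:\Omega\to\tilde\Omega$ with finite expected coding length respects stable and unstable sets. An isomorphism that respects stable and unstable sets is piecewise M\"obius.
\item[(ii)] Let $\varphi$ be an isomorphism from $(T,\nu)$ to $(\tilde T,\tilde\nu)$. Then $\nu$-almost every point has a neighbourhood on which $\varphi$ agrees almost everywhere with a M\"obius map. The lift of $\varphi$ to the natural extensions is piecewise M\"obius.
\end{enumerate}
\end{theorem}

\subsection{Isomorphisms of natural extensions}
We first show that $\Phi$ is a product map on a set of positive measure. Invariance of $\mu$ then becomes a functional equation whose only solutions are M\"obius maps.

\begin{proof}[Proof of Theorem~\ref{thm:rigid}(i)]
If $\rad$ is integrable, then almost surely $\rad(z_n)\le|n|/2$ for all large $|n|$, by the Borel--Cantelli lemma. This gives the first statement.

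Now let $\Phi=(X,Y)$ respect stable and unstable sets. The branches of $\tilde T$ generate a countable group. Points on one vertical line have the same future digits, so their values of $X$ lie in one orbit of this group. By (P2), almost every horizontal slice of $\Omega$ is covered, up to a null set, by countably many intervals on which the past digits are almost everywhere constant. On each of these intervals, (P1) shows that the values of $Y$ lie in one orbit of the group.

Thus the conditional laws of $X$ given $x$ and of $Y$ given $y$ are purely atomic. Enumerating their atoms measurably, we find Borel functions $\varphi,\psi$ and a bounded set $E$ of positive measure on which $\Phi$ is injective and
$$
\Phi(x,y)=(\varphi(x),\psi(y)).
$$
The function $\varphi$ is injective on every horizontal slice of $E$, and $\psi$ on every vertical slice. By Fubini and Cauchy--Schwarz there are such slices $A_1$ and $A_2$ for which $E\cap(A_1\times A_2)$ has positive measure. We replace $E$ by this set.

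Pull back Lebesgue measure to $A_1$ by $\varphi$ and to $A_2$ by $\psi$. Let $f_1$ and $f_2$ be the densities of the absolutely continuous parts of these two measures. The map $\Phi$ multiplies $\mu$ by a constant $\kappa>0$, so
\begin{equation}\label{eq:cross}
\frac{f_1(x)f_2(y)}{(\varphi(x)-\psi(y))^2}=\frac{\kappa}{(x-y)^2}
\end{equation}
almost everywhere on $E$. After shrinking $E$ we may assume that \eqref{eq:cross} holds on all of $E$, that the sign of $(\varphi(x)-\psi(y))/(x-y)$ is constant on $E$, and that all non-empty vertical slices have positive measure.

Choose $y_1\ne y_2$ whose horizontal slices meet in a set $A$ of positive measure. Dividing \eqref{eq:cross} at $y_1$ by \eqref{eq:cross} at $y_2$ and taking square roots gives
$$
\frac{\varphi(x)-\psi(y_1)}{\varphi(x)-\psi(y_2)}=\text{const}\cdot\frac{x-y_1}{x-y_2}\qquad\text{for }x\in A .
$$
So $\varphi$ agrees on $A$ with a M\"obius map $M$, and $f_1=|M'|$ almost everywhere on $A$. For each $y$ whose slice meets $A$ in positive measure, \eqref{eq:cross} is now an identity of rational functions of $x$. Comparing poles gives $\psi(y)=M(y)$.

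Hence $\Phi z=Mz$ on a set of positive measure. Almost every orbit visits this set. So almost everywhere $\Phi$ is a product of $M$ with branches of $T$ and inverse branches of $\tilde T$, and there are countably many such products.
\end{proof}

\subsection{Isomorphisms of the interval maps}
An isomorphism of the interval maps is not assumed to respect past digits, so a different argument is needed. We first extract some regularity from the Jacobian
$$
J(x)=|T'(x)|\,\rho(Tx)/\rho(x),
$$
which is differentiable $\nu$-almost everywhere by (P3).

\begin{lemma}\label{lem:jac}
The derivative $J'$ is non-zero on a set of positive $\nu$-measure.
\end{lemma}

\begin{proof}
Suppose not, and put $f=\rho'/\rho$. Then almost everywhere
$$
f(x)=\frac{T''(x)}{T'(x)}+T'(x)f(Tx).
$$
Every M\"obius map satisfies $(x-y)^{-2}=M'(x)M'(y)(Mx-My)^{-2}$. Taking the logarithmic derivative in $x$ shows that $-2/(x-y)$ obeys the same equation as $f$, with $\cT$ in place of $T$. So $F(z)=f(x)+2/(x-y)$ satisfies $F(z)=T'(x)F(\cT z)$. Hence $F(z_n)\to0$, and Poincar\'e recurrence gives $F=0$ almost everywhere. But $F$ vanishes at no more than one point of each vertical line, while $\mu(\Omega)>0$.
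\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}(ii)]
The number $1/J(x)$ is the conditional probability of $x$ given $Tx$. Therefore $\tilde J\circ\varphi=J$ almost everywhere.

The set where $J$ is differentiable is a countable union of sets on which $J$ is Lipschitz. The set where $\tilde J'\ne0$ is a countable union of sets on which $\tilde J$ has a Lipschitz inverse. By Lemma~\ref{lem:jac} for $\tilde T$, there is a set $K\subset\{\rho>0\}$ of positive measure on which $\varphi$ agrees with a Lipschitz function $F$. We have $F'\ne0$ almost everywhere on $K$, because $\varphi$ preserves measure. By Egorov's theorem there is a set $K_0\subset K$ of positive measure with these properties:
\begin{itemize}
\item $F$ is uniformly differentiable at the points of $K_0$;
\item the points of $K_0$ are uniformly density points of $K$;
\item $|F'|$, $\rho$ and $\tilde\rho\circ\varphi$ are bounded away from $0$ and $\infty$ on $K_0$.
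\end{itemize}

Let $\Phi$ be the lift of $\varphi$. Take a typical $z=(x,y)$ and put $\Phi z=(\tilde x,\tilde y)$. Let $H_n,U$ and $\tilde H_n,\tilde U$ be the inverse branches and intervals that (P1) and (P2) attach to $z$ and $\Phi z$. Since $H_n$ is a M\"obius map, (P1) gives
$$
H_n(t)-x_{-n}=H_n'(x)A_n(t),\qquad A_n(t)\longrightarrow A(t)=\frac{(t-x)(x-y)}{t-y},
$$
where $A_n$ is M\"obius. Define $\tilde A_n$ and $\tilde A$ in the same way for $\Phi z$.

There are infinitely many $n$ with $x_{-n}\in K_0$, and we only use those. Equality of the Jacobians along the orbit gives
$$
\left|\frac{H_n'(x)}{\tilde H_n'(\tilde x)}\right|=\frac{\rho(x)\,\tilde\rho(\varphi(x_{-n}))}{\rho(x_{-n})\,\tilde\rho(\tilde x)} .
$$
So along a subsequence, $F'(x_{-n})H_n'(x)/\tilde H_n'(\tilde x)$ tends to a finite limit $\sigma\ne0$. Put $M(t)=\tilde A^{-1}(\sigma A(t))$. This M\"obius map satisfies $Mx=\tilde x$ and $My=\tilde y$. Choose a compact interval $V\subset U\setminus\{y\}$ around $x$ with $M(V)\subset\tilde U$.

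The maps $H_n$ have bounded distortion on $V$, and the length of $H_nV$ tends to $0$. So the measure of $V_n=\{t\in V:H_nt\in K\}$ tends to that of $V$. Uniformly for $t\in V_n$,
$$
t_n:=\tilde H_n^{-1}\big(\varphi(H_nt)\big)
=\tilde A_n^{-1}\left(\frac{F(H_nt)-F(x_{-n})}{\tilde H_n'(\tilde x)}\right)=M(t)+o(1).
$$
For large $n$ we thus have $t_n\in\tilde U$. Now $T^nH_n$ is the identity on $U$, and $\tilde T^n\tilde H_n$ is the identity on $\tilde U$. So for almost every $t\in V_n$,
$$
t_n=\tilde T^n\varphi(H_nt)=\varphi(T^nH_nt)=\varphi(t).
$$
Hence $\varphi=M$ almost everywhere on $V$, and $\Phi z=Mz$. Only countably many maps $M$ can occur, since each is determined by $\varphi$ on an interval with rational endpoints.
\end{proof}

\section{Entropy and isomorphism}\label{sec:ent}
We return to the two families. For $x\in\Q$, let $\ell_\alpha(x)$ be the length of its $\alpha$-expansion. This is the number of steps in which $T_\alpha$ brings to $0$ the representative in $I_\alpha$ of $x$ modulo $m$. For a rational parameter $r$, let $N$ and $M$ be the numbers of steps in which $T_r$ brings $r$ and $r-m$ to $0$. The \emph{matching index} of $r$ is $\Delta(r)=N-M$.

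\begin{theorem}\label{thm:two}
Let $0<\alpha<\beta\le\omega$ be two parameters of the same family. The following are equivalent.
\begin{enumerate}
\item The entropy is constant on $[\alpha,\beta]$.
\item $\Delta(r)=0$ for every rational $r\in[\alpha,\beta]$.
\item $\ell_\alpha(x)=\ell_\beta(x)$ for every rational $x$.
\item Some isomorphism $\Omega_\alpha\to\Omega_\beta$ has finite expected coding length.
\item Some isomorphism $\Omega_\alpha\to\Omega_\beta$ respects stable and unstable sets.
\item Some isomorphism $\Omega_\alpha\to\Omega_\beta$ is piecewise M\"obius.
\end{enumerate}
When these hold, the isomorphisms of each of the three kinds are exactly the maps $\cT_\beta^k\circ\Phi_{\alpha,\beta}$ with $k\in\Z$. For $\alpha=\beta$ they are the powers of $\cT_\alpha$. There is no isomorphism of any of the three kinds between an odd system and a Nakada system.
\end{theorem}

\begin{theorem}\label{thm:one}
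The systems $(T_\alpha,\nu_\alpha)$, taken over all parameters of both families, are pairwise non-isomorphic. None of them has an automorphism other than the identity.
\end{theorem}

We prove these theorems in two stages. First we show that (1), (2) and (3) all say that $n_\alpha=n_\beta$. Then we show that a piecewise M\"obius isomorphism forces this equality.

\subsection{Matching and the return times}
A generic parameter $s$ \emph{matches} if $T_s^N(s)=T_s^M(s-m)$ for some $N$ and $M$. We then put $\Delta(s)=N-M$. This is well defined, since the orbits are not eventually periodic. Let $\cM$ consist of the rational parameters and the generic parameters that match. The role of $\Delta$ in the monotonicity of the entropy was found in \cite{NN}; see \cite[Section 4]{HKLM} for the odd maps.

\begin{lemma}\label{lem:loc}
The function $\Delta$ is locally constant on $\cM$.
\end{lemma}

\begin{proof}
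Let $s\in\cM$ be generic. By Lemma~\ref{lem:exp}, the orbits of $s$ and $s-m$ do not contain $s-m$ at a positive time, since otherwise $s$ would be fixed by a non-trivial element of $\Gamma$. So the first $N$ and $M$ digits of these orbits stay the same when $s$ is perturbed. The two compositions of branches satisfy $\gamma(s)=\gamma'(s-m)$, hence $\gamma(t)=\gamma'(t-m)$ for all $t$. Thus $\Delta=N-M$ on $\cM$ near $s$.

Now let $r$ be rational. The orbits of $r$ and $r-m$ do not return to the endpoint $r-m$ before reaching $0$, because by Lemma~\ref{lem:exp} the denominator would have dropped. So for generic $s$ near $r$, the $T_s$-orbits of $s$ and $s-m$ follow them for $N$ and $M$ steps. This also holds for $r=m=1$, where $N=1$ and $M=0$.

Take $y$ very negative. The orbit of $(s,y)$ reaches the vertex $r$ at time $N+1$, and the orbit of $(s-m,y-m)$ reaches $r-m$ at time $M+1$. The two resulting points differ by an element of $\Gamma$ that fixes $\infty$. Both have first coordinate in $I_s$, and both have $b>0$ by Lemma~\ref{lem:pos}. So they are equal, and $\Delta(s)=\Delta(r)$. Applying this at the rationals near $r$ as well, we see that $\Delta$ is constant on $\cM$ near $r$.
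\end{proof}

Given $x$ modulo $m$, we call the parameter $s$ a \emph{hit at time $k$} if the $T_s$-orbit of $x$ is at $s-m$ at time $k$.

\begin{lemma}\label{lem:jump}
Let $\alpha<\beta$. For almost every $z\in B$,
\begin{equation}\label{eq:jump}
n_\beta(z)-n_\alpha(z)=\sum_s\Delta(s).
\end{equation}
The sum runs over the finitely many $s\in[\alpha,\beta)$ that are hits at a time $0\le k<n_s(z)$, and these belong to $\cM$. For rational $x$ the same formula holds with $\ell_s(x)$ in place of $n_s(z)$.
\end{lemma}

\begin{proof}
Let $x$ be generic and let $w$ be the next deep vertex. The time $n=n_s(z)$ satisfies $P_n=|\xi|$, so it is bounded uniformly in $s$. At each step there are at most two possible representatives modulo $m$ as $s$ varies. So finitely many orbit segments occur. Each of them occurs on an interval of parameters that is open on the left and closed on the right, because $t\in I_s$ means $s\in(t,t+m]$. Hence $s\mapsto n_s(z)$ is a left-continuous step function, and it can only jump at hits.

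At a hit $s$, the orbit continues from $s-m$ and reaches $w$ after $M$ further steps, say. For a slightly larger parameter it continues from $s$ instead. It then follows the $T_s$-orbit of $s$, which avoids $s-m$, and reaches $w$ after $N$ further steps. Both orbits arrive at $Rz$. So $s$ matches, and the jump is $N-M=\Delta(s)$. For rational $x$ the argument is the same, with arrival at $0$ in place of arrival at $Rz$.
\end{proof}

\begin{proposition}\label{prop:eq}
Each of the conditions {\rm(1)}, {\rm(2)} and {\rm(3)} of Theorem~\ref{thm:two} holds if and only if $n_\alpha=n_\beta$ almost everywhere.
\end{proposition}

\begin{proof}
Assume (2). By Lemma~\ref{lem:loc}, $\Delta$ vanishes on $\cM\cap[\alpha,\beta]$. So $n_s=n_\alpha$ and $\ell_s=\ell_\alpha$ for all $s\in[\alpha,\beta]$, by Lemma~\ref{lem:jump}. This gives (3), and with \eqref{eq:abr} it gives (1).

Now assume that (2) fails. We show that the other three statements fail too.

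By Lemma~\ref{lem:loc}, there are $\alpha'<\beta'$ in $[\alpha,\beta]$ such that $\Delta$ is a non-zero constant on $\cM\cap[\alpha',\beta']$. All terms of \eqref{eq:jump} for $\alpha',\beta'$ have the same sign. If $x\in(\alpha',\beta')$ modulo $m$, there is at least one term, since $s=x$ is a hit at time $0$. So $h(\alpha')\ne h(\beta')$ by \eqref{eq:abr}, and (1) fails.

Let $r\in[\alpha,\beta)$ be a rational with $\Delta(r)\ne0$ and smallest denominator. For $x=r$, the hit at time $0$ is $r$ itself. Later hits have smaller denominators, by Lemma~\ref{lem:exp}. So $\ell_\beta(r)-\ell_\alpha(r)=\Delta(r)\ne0$, and (3) fails.

Finally, let $r=p/q$ be a rational in the closed interval $[\alpha,\beta]$ with $\Delta(r)\ne0$ and smallest denominator. Take a typical $z\in B$ with $x\in(\alpha,\beta)$ close to $r$. Then $w=r$ is deep, and $\xi$ and $\Theta$ tend to $0$ as $x\to r$. Suppose that $n_\alpha=n_\beta$ almost everywhere. Adding \eqref{eq:jump} over the successive deep vertices, we find that the sum of $\Delta(s)$ over all hits $s\in[\alpha,\beta)$ that occur before $w$ is reached equals $0$.

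The hit at time $0$ is $s=x$, and it contributes $\Delta(r)$. For a hit $s$ at time $k\ge1$ we have $P_k\le\theta$ by Lemma~\ref{lem:exp}, and $|\xi_k|<2\Theta$ by Lemma~\ref{lem:deep}. So \eqref{eq:q} gives
$$
|q_k|\le C|\xi_k|+P_k\Theta/|\xi|\le2C\Theta+\theta\,(q+|\xi|)<q
$$
when $x$ is close to $r$. Moreover $s$ is within $2\Theta$ of $r'=m+p_k/q_k$. A bounded interval contains finitely many rationals with denominator less than $q$. So for $x$ close enough to $r$ we have $r'\in[\alpha,\beta]$ and $\Delta(s)=\Delta(r')=0$. The sum is therefore $\Delta(r)\ne0$, a contradiction.
\end{proof}

\subsection{Piecewise M\"obius isomorphisms and their consequences}
The remaining step uses Hopf's argument to turn a measurable cohomology between return times into an equality.

\begin{proposition}\label{prop:alg}
Let $\Phi:\Omega_\alpha\to\Omega_\beta$ be a piecewise M\"obius isomorphism, where $\alpha$ and $\beta$ are parameters of either family. Then they belong to the same family, $n_\alpha=n_\beta$ almost everywhere, and $\Phi=\cT_\beta^k\circ\Phi_{\alpha,\beta}$ for some $k\in\Z$.
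\end{proposition}

\begin{proof}
Write $\Phi z=L(z)z$, and let $\Gamma$ and $\tilde\Gamma$ be the groups belonging to $\alpha$ and $\beta$. Any countable set of distinct M\"obius maps takes distinct values at almost every geodesic. We use this without further mention.

\emph{Step 1: the values of $L$.} For a typical geodesic $z$, choose $\gamma\in\Gamma$ with $\gamma z\in\Omega_\alpha$, and put $\chi(z)=\tilde\Gamma L(\gamma z)\gamma$. The set $\Gamma z\cap\Omega_\alpha$ is one orbit and $\Phi$ intertwines the maps, so this coset does not depend on $\gamma$. Thus $\chi$ takes values in a countable $\Gamma$-set $Y$, and $\chi(\gamma z)=\chi(z)\gamma^{-1}$.

Such a map is almost everywhere constant. Indeed, let $z^*$ be the geodesic from $0$ to $\infty$. The function $a\mapsto\delta_{\chi(az^*)}$ on $\PSL_2(\R)$ is a vector in the representation induced from the representation $\ell^2(Y)$ of the lattice $\Gamma\cap\PSL_2(\R)$. This vector is fixed by the diagonal subgroup. In a unitary representation of $\PSL_2(\R)$, any vector with this property is fixed by the whole group (the Mautner phenomenon; see \cite[Chapter 2]{Z}).

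So $L(z)$ lies in a fixed coset $\tilde\Gamma M$, and $M\Gamma M^{-1}\subset\tilde\Gamma$. The same argument for $\Phi^{-1}$ gives equality. The groups of the two families have different covolumes, so $\tilde\Gamma=\Gamma$.

Now $M$ permutes the parabolic fixed points of $\Gamma$. Changing $M$ within its coset, we may assume that it fixes $\infty$. It then normalizes the stabilizer of $\infty$, so we may take $M(t)=t+\tau$ with $\tau\in\{0,m/2\}$. For $m=1$ the value $\tau=\frac12$ is impossible, since the conjugate of $t\mapsto1/t$ would not lie in $\PGL_2(\Z)$. Hence $\tau=0$, or $m=2$ and $\tau=1$.

Translation by $\tau$ preserves $B$ and commutes with $R$. By Proposition~\ref{prop:ext} there is a measurable $u:B\to\Z$ with $\Phi z=\cT_\beta^{u(z)}(z+\tau)$ for $z\in B$, and then
\begin{equation}\label{eq:cob}
u(Rz)-u(z)=n_\alpha(z)-n_\beta(z+\tau).
\end{equation}

\emph{Step 2: $u$ is constant on an interval.} By Lusin's theorem, $L$ is locally constant on a compact set of normalized measure greater than $\frac12$. We use the coordinates $(x,b)$ here. The ergodic theorem gives a set of full measure with the following property. If $z,z'$ lie in it and their orbits are asymptotic in one time direction, then $L(z_n)=L(z'_n)$ for infinitely many $n$ in that direction.

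Let $z,z'\in B$ have the same first coordinate $x$. Their forward orbits are asymptotic by \eqref{eq:b}. For a large $n$ as above, $\Phi z_n$ and $\Phi z'_n$ have the same first coordinate. This says that
$$
T_\beta^{\,n+u(z)}(x+\tau)=T_\beta^{\,n+u(z')}(x+\tau),
$$
where $x+\tau$ is reduced modulo $m$. As $x$ is generic, $u(z)=u(z')$. So $u(z)=u_0(x)$ for a function $u_0$ on $\R/m\Z$.

Next take a typical $z=(x,y)\in B$ and $z'=(t,y)$ with $t$ near $x$. By (P2), for almost every such $t$ the points $z,z'$ have the same past $\alpha$-digits, and $z+\tau,z'+\tau$ have the same past $\beta$-digits. The backward orbits of $z$ and $z'$ are asymptotic. For a large $n$ with $L(z_{-n})=L(z'_{-n})$, the points $\Phi z_{-n}$ and $\Phi z'_{-n}$ have the same second coordinate. So the $\cT_\beta$-orbit of $z+\tau$ has the same second coordinate at the times $u(z)-n$ and $u(z')-n$. As $x$ and $y$ are generic, $u(z)=u(z')$. Hence $u_0$ is almost everywhere constant on some open interval $U$.

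\emph{Step 3: $u$ is constant.} Choose a rational $r\in U$ and let $x\downarrow r$. The points $x_j$ have rational limits $r_j$, and the first $j$ digits are eventually constant, as long as $r_0,\dots,r_{j-1}\ne0$. The bound of Lemma~\ref{lem:exp} passes to the limit, so some $r_j$ is $0$. Therefore, for all $x$ in some interval $(r,r+\delta)$, the vertex $r$ is deep and the $\cT_\alpha$-orbit of $z$ reaches it at the same time $j+1$. The same reasoning applies to the $\cT_\beta$-orbit of $z+\tau$.

Summing \eqref{eq:cob} up to this vertex, we find that $u_0(x_{j+1})-u_0(x)$ is almost everywhere constant on $(r,r+\delta)$. But $x_{j+1}$ is the reduction modulo $m$ of a M\"obius function of $x$ with a pole at $r$, so it covers the whole circle. Hence $u$ is almost everywhere equal to a constant $k$, and $n_\alpha(z)=n_\beta(z+\tau)$.

It remains to exclude $\tau=1$. For $x$ close to $0$, formula \eqref{eq:b} gives $n_\alpha(z)=1$. The point $z+1$ has first coordinate close to $\pm1$, and the same formula gives $n_\beta(z+1)\ge2$. So $\tau=0$. Now $\Phi$ agrees with $\cT_\beta^k\circ\Phi_{\alpha,\beta}$ on $B$, and hence almost everywhere.
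\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Choose $\alpha_0$ below both parameters. By Proposition~\ref{prop:eq}, conditions (1)--(3) are equivalent to $n_\alpha=n_\beta$. This equality implies (4) by Lemma~\ref{lem:code}, and all the maps $\cT_\beta^k\circ\Phi_{\alpha,\beta}$ then have finite expected coding length. By Theorem~\ref{thm:rigid}(i), an isomorphism as in (4) is as in (5), and one as in (5) is as in (6). Proposition~\ref{prop:alg} leads from (6) back to $n_\alpha=n_\beta$, and it gives the remaining statements.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Let $\varphi$ be an isomorphism from $(T_\alpha,\nu_\alpha)$ to $(T_\beta,\nu_\beta)$. By Theorem~\ref{thm:rigid}(ii) and Proposition~\ref{prop:alg}, both parameters belong to the same family and the lift of $\varphi$ is $\cT_\beta^k\circ\Phi_{\alpha,\beta}$. Passing to the inverse if necessary, we may assume $k\ge0$.

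The set $B$ projects onto the whole circle. So for almost every $x$, the point $\varphi(x)$ is obtained by reducing $x$ into $I_\beta$ and applying $T_\beta^k$. Since $\varphi$ is injective, $k=0$. Thus $\varphi(x)\equiv x\pmod m$, and $\varphi$ is the identity if $\alpha=\beta$.

Suppose that $\alpha\ne\beta$, say $\alpha<\beta$. For almost every $x\in(\alpha,\beta)$ we have $\varphi(x-m)=x$. The relation $T_\beta\circ\varphi=\varphi\circ T_\alpha$ then gives
$$
\frac1x\equiv\frac1{m-x}\pmod m .
$$
This holds for only countably many $x$, a contradiction.
\end{proof}

\begin{remark}
{\rm For the odd maps, \cite[Theorem 4.1]{HKLM} shows that infinitely many non-degenerate classes accumulate at $0$. For Nakada's maps the plateaux of the entropy are described in \cite{CT}, so Theorem~\ref{thm:two} gives an explicit classification. For instance, $[g^2,g]$ is one class, and the Gauss map $T_1$ is alone in its class.

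Equality of the two entropies is not enough. For Nakada's maps the entropy is continuous, tends to $0$ at $0$, and satisfies $h(g^2)>h(1)$; see \cite{KSS,LM}. So $h(\alpha)=h(1)$ for some $\alpha<g^2$. Both natural extensions are Bernoulli \cite{LM,Ry}, and hence they are isomorphic \cite{O}. By Theorem~\ref{thm:two}, every isomorphism between them has infinite expected coding length.}
\end{remark}

Both parts of Theorem~\ref{thm:rigid} concern isomorphisms that respect stable sets. In part (i) we also assume this for unstable sets, and in part (ii) we assume that the future of the image depends only on the future of the point. We do not know whether respecting stable sets alone is enough to make an isomorphism piecewise M\"obius.

\begin{thebibliography}{HKLM}

\bibitem[AN]{AN} Arnoux, Pierre, and Nogueira, Arnaldo -- Mesures de Gauss pour des algorithmes de fractions continues multidimensionnelles. Ann.\ Sci.\ \'Ecole Norm.\ Sup.\ 26 (1993), 645--664.

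\bibitem[AS]{AS} Arnoux, Pierre, and Schmidt, Thomas A. -- Cross sections for geodesic flows and $\alpha$-continued fractions. Nonlinearity 26 (2013), 711--726.

\bibitem[BM]{BM} Boca, Florin P., and Merriman, Claire -- $\alpha$-expansions with odd partial quotients. J.\ Number Theory 199 (2019), 322--341.

\bibitem[BH]{BH} Bruin, Henk, and Hawkins, Jane -- Rigidity of smooth one-sided Bernoulli endomorphisms. New York J.\ Math.\ 15 (2009), 451--483.

\bibitem[CKS]{CKS} Calta, Kariane; Kraaikamp, Cor, and Schmidt, Thomas A. -- Proofs of ergodicity of piecewise M\"obius interval maps using planar extensions. arXiv:2208.03807.

\bibitem[CT]{CT} Carminati, Carlo, and Tiozzo, Giulio -- Tuning and plateaux for the entropy of $\alpha$-continued fractions. Nonlinearity 26 (2013), 1049--1070.

\bibitem[HKLM]{HKLM} Hartono, Yusuf; Kraaikamp, Cor; Langeveld, Niels, and Merriman, Claire -- Natural extensions and entropy of $\alpha$-continued fraction expansions with odd partial quotients. arXiv:2106.08789, version of June 2021.

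\bibitem[dJK]{dJK} de Jonge, Jaap, and Kraaikamp, Cor -- Natural extensions for Nakada's $\alpha$-expansions: descending from $1$ to $g^2$. arXiv:1707.09321.

\bibitem[K]{K} Kraaikamp, Cor -- A new class of continued fraction expansions. Acta Arith.\ 57 (1991), 1--39.

\bibitem[KSS]{KSS} Kraaikamp, Cor; Schmidt, Thomas A., and Steiner, Wolfgang -- Natural extensions and entropy of $\alpha$-continued fractions. Nonlinearity 25 (2012), 2207--2243.

\bibitem[Kr]{Kr} Krieger, Wolfgang -- On the finitary isomorphisms of Markov shifts that have finite expected coding time. Z.\ Wahrsch.\ Verw.\ Gebiete 65 (1983), 323--328.

\bibitem[LM]{LM} Luzzi, Laura, and Marmi, Stefano -- On the entropy of Japanese continued fractions. Discrete Contin.\ Dyn.\ Syst.\ 20 (2008), 673--711.

\bibitem[N]{N} Nakada, Hitoshi -- Metrical theory for a class of continued fraction transformations and their natural extensions. Tokyo J.\ Math.\ 4 (1981), 399--426.

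\bibitem[NN]{NN} Nakada, Hitoshi, and Natsui, Rie -- The non-monotonicity of the entropy of $\alpha$-continued fraction transformations. Nonlinearity 21 (2008), 1207--1225.

\bibitem[Na]{Na} Natsui, Rie -- On the Legendre constant of $\alpha$-continued fractions. J.\ Number Theory 131 (2011), 487--507.

\bibitem[O]{O} Ornstein, Donald -- Ergodic theory, randomness, and dynamical systems. Yale University Press, New Haven, 1974.

\bibitem[P]{P} Parry, William -- Finitary isomorphisms with finite expected code lengths. Bull.\ London Math.\ Soc.\ 11 (1979), 170--176.

\bibitem[PW]{PW} Parry, William, and Walters, Peter -- Endomorphisms of a Lebesgue space. Bull.\ Amer.\ Math.\ Soc.\ 78 (1972), 272--276.

\bibitem[Ry]{Ry} Rychlik, Marek -- Bounded variation and invariant measures. Studia Math.\ 76 (1983), 69--80.

\bibitem[S]{S} Schmidt, Klaus -- Hyperbolic structure preserving isomorphisms of Markov shifts. Israel J.\ Math.\ 55 (1986), 213--228.

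\bibitem[SS]{SS} Shub, Michael, and Sullivan, Dennis -- Expanding endomorphisms of the circle revisited. Ergodic Theory Dynam.\ Systems 5 (1985), 285--289.

\bibitem[Su]{Su} Sullivan, Dennis -- Discrete conformal groups and measurable dynamics. Bull.\ Amer.\ Math.\ Soc.\ 6 (1982), 57--73.

\bibitem[Z]{Z} Zimmer, Robert J. -- Ergodic theory and semisimple groups. Birkh\"auser, Basel, 1984.

\end{thebibliography}
\end{document}
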